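\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\oN}{\overline{N}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\Iw}{\mathrm{Iw}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Factorial limits and $p$-adic families of cohomology classes}
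\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give a short proof of the twist-compatibility theorem of Loeffler, Rockwood and Zerbes for cohomology classes attached to spherical pairs. We observe that their Iwasawa cohomology class is the $p$-adic limit of the pushforward classes of level $p^{k!}$, with no Hecke operator or ordinary projector applied. The theorem then follows by continuity.
\end{abstract}

\maketitle

\section{Introduction}

 This note revisits the articles \cite{Loe} and \cite{LRZ}. For a pair of reductive groups $H \subset G$ with a suitable open orbit on a flag variety, these attach to each admissible weight $\lambda$ a sequence of classes $\xi_r^{[\lambda]}$ in a tower of levels $V_r$. The sequence is made norm-compatible by applying $\cT^{-r} e$, where $\cT$ is a Hecke operator at $p$ and $e$ is the associated idempotent. The main result of Loeffler, Rockwood and Zerbes \cite[Theorem 5.2.3]{LRZ} is that the family so obtained in weight $\lambda$ is a moment of the family in weight $0$. We reprove this in the same generality as Theorem \ref{mainthm}.

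 The original proof compares $\xi_r^{[0]}$ with $\xi_r^{[\lambda]}$ modulo $p^r$, and then carries the comparison through the operators $\cT^{-r}e$ and along the tower. We instead remove these operators from the problem. At any fixed level, $\cT$ acts on the traces of the classes $\xi^{[\lambda]}_s$ as the shift $s \mapsto s+1$. Since $e = \lim \cT^{k!}$, this gives
 \[
  \cT^{-r} e\, \xi_r^{[\lambda]} = \lim_{k \to \infty} \big(\text{trace of $\xi^{[\lambda]}_{k!}$ to level $V_r$}\big).
 \]
 The $k$-th term on the right depends on $\lambda$ only through one vector in the coefficient module. These vectors converge to the highest-weight vector, and the theorem follows. We never compare Hecke operators of different weights or different levels, and we need no rate of convergence.

 Section 2 and \S\ref{sect:reps} set up the objects in the statement. The proof consists of Lemma \ref{lem:contract} and Sections 4 and 5; it includes the norm-compatibility, which is not assumed. We use no theorem of \cite{LRZ}, and from \cite{Loe} only definitions and the standard functoriality of cohomology. Our debts to earlier work are described in Remarks \ref{rmk:compare} and \ref{rmk:earlier}.

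\section{Cohomological preliminaries}

 \subsection{Setup}

  Let $p$ be a prime. Our data are those of \cite[\S\S 2.1, 3.1]{LRZ}.

  \begin{itemize}
   \item $\cH \subset \cG$ are connected reductive groups over $\QQ$ satisfying Milne's axiom (SV5), with reductive models $H \subset G$ over $\Zp$. We fix a neat prime-to-$p$ level for $\cG$, and use its intersection with $\cH$ for $\cH$.
   \item $Q = LN$ and $\oQ = \oN L$ are opposite parabolics of $G$. We fix a subtorus $S^0$ of $S = L/L^{\mathrm{der}}$, with preimages $L^0 \subset L$ and $Q^0 \subset Q$. Subgroups $Q_H^0 \subset Q_H$ of $H$ are chosen in the same way.
   \item $\tau = \eta(p)$, for a cocharacter $\eta$ of the centre of $L$ which is strictly dominant for $Q$.
   \item $K$ is a finite unramified extension of $\Qp$ splitting $G$ and $H$, and $\cO$ is its ring of integers.
  \end{itemize}
  We are also given $u \in G(\Zp)$ such that
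  \begin{enumerate}[(A)]
   \item $Q_H^0$ has an open orbit through $u$ on $\cF = G/\oQ$;
   \item $\oQ \cap u^{-1} Q_H^0 u \subseteq \oN L^0$.
  \end{enumerate}
  These are conditions over $\Zp$, with the meaning they have in the construction of the classes \cite[proof of Lemma 4.4.1]{Loe}. Thus (B) is an inclusion of group schemes. In (A) the orbit is dense in both fibres of $\cF$, and $Q_H^0(\Zp)$ carries $u$ to every point of $\cF(\Zp)$ congruent to $u$ modulo $p$ (for a smooth orbit map, this is Hensel's lemma).

 \subsection{Pushforward and pullback}

  Let $X$ be $G$ or $H$. For an open subgroup $C \subseteq X(\Zp)$ and a finitely generated $\cO$-module $M$ with a continuous action of $X(\Zp)$, write $H^*(C, M)$ for the cohomology of the locally symmetric space $Y_X(C)$. Any of the theories of \cite[\S 2.4]{LRZ} may be used, with or without compact supports: Betti cohomology, or \'etale cohomology of Shimura varieties over $\overline{\QQ}$ or of their integral models. We suppress Tate twists. In each theory $H^*(C, M)$ is finitely generated over $\cO$ and equals $\varprojlim_m H^*(C, M/p^m)$. Pullback to an open subgroup $C' \subseteq C$ is written $\pr^*_{C'}$.

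  One notation will cover all the covariant maps. Let $X \subseteq X'$ each be $G$ or $H$, with levels $C, D$ and modules $M, M'$ respectively. Suppose that $g \in X'(\Qp)$ and a linear map $a : M \to M'$ satisfy
  \[ g^{-1} C g \subseteq D, \qquad a(xv) = (g^{-1} x g)\, a(v) \quad (x \in C,\ v \in M). \]
  We write
  \[ [g, a]_* : H^*(C, M) \longrightarrow H^*(D, M') \]
  for the map which applies $a$ to the coefficients and pushes forward along right translation by $g$. From $H$ to $G$ this is the Gysin map of \cite[\S 3.4]{Loe}, which raises degrees by a fixed integer $c$. We identify a vector $v \in M'$ with the map $\cO \to M'$ sending $1$ to $v$. Thus $[1,1]_*$ is the trace, and $[1, v]_*$ is cup product with an invariant vector followed by the trace.

  We need two standard rules (cf.\ \cite[\S\S 2--3]{Loe}). The first is functoriality, which here includes the projection formula:
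  \begin{equation}\label{eq:compose}
   [g', a']_* \circ [g, a]_* = [gg', a'a]_*.
  \end{equation}
  The second is base change. If $D' \subseteq D$ is open and $D = D' \cdot g^{-1} C g$, then
  \begin{equation}\label{eq:basechange}
   \pr_{D'}^* \circ\, [g, a]_* = [g, a]_* \circ \pr^*_{C'}, \qquad \text{where } C' = C \cap g D' g^{-1}.
  \end{equation}
  Indeed, by neatness and (SV5), the coverings $Y_X(C') \to Y_X(C)$ and $Y_{X'}(D') \to Y_{X'}(D)$ have fibres $C/C'$ and $D/D'$. Conjugation by $g$ identifies these, so the two coverings form a Cartesian square.

 \subsection{Iwasawa cohomology}\label{sect:Iw}

  For a closed subgroup $C \subseteq X(\Zp)$, put
  \[ H^*_{\Iw}(C, M) = \varprojlim_{j,m} H^*(C X_j, M/p^m), \]
  where $X_j$ is the principal congruence subgroup of level $p^j$ and the limit in $j$ is along traces. For open $C$ this is $H^*(C, M)$.

  Both operations extend to these groups in the usual way (cf.\ \cite[\S 2.2]{Loe}). If $(g, a)$ satisfies the conditions above for closed $C$ and $D$, then $(g, a \bmod p^m)$ satisfies them for $C X_j$ and $D X'_l$ once $j \gg l, m$; the limit defines $[g,a]_*$. If $C'$ is open in $C$, the pullbacks from $C X_j$ to $C' X_j$ commute with traces for $j \gg 0$, by \eqref{eq:basechange}; the limit defines $\pr_{C'}^*$. The two rules pass to the limit. For \eqref{eq:basechange}, one applies the open case to $C X_j$ and $D' X'_l \subseteq D X'_l$, noting that $C X_j \cap g D' X'_l g^{-1} = C' X_j$ for $j \gg l \gg 0$.

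\section{Algebraic representations}

 \subsection{Branching vectors}\label{sect:reps}

  For a dominant character $\lambda$ of $S/S^0$, we use the Borel--Weil model
  \[ V_\lambda = \{ v \in K[G] : v(\overline{q} g) = \lambda(\overline{q}) v(g) \text{ for } \overline{q} \in \oQ \}, \qquad V_{\lambda, \cO} = V_\lambda \cap \cO[G], \]
  on which $G$ acts by right translation. Let $f_\lambda \in V_{\lambda, \cO}$ be the highest-weight vector which is identically $1$ on $N$. It is fixed by $Q^0$.

  From now on $\lambda$ is \emph{$Q_H^0$-admissible}, meaning that $Q_H^0$ fixes some $v \ne 0$ in $V_\lambda$. Scale such a $v$ to lie in $\cO[G]$ but not in $p\cO[G]$. We have $v(\overline{q} u^{-1} q) = \lambda(\overline{q}) v(u^{-1})$ for $q \in Q_H^0$, and $\oQ u^{-1} Q_H^0$ is dense in the special fibre of $G$, which is reduced. Hence $v(u^{-1})$ is a unit. So the invariants form a line, spanned by a vector $\br_\lambda \in V_{\lambda, \cO}$ with $\br_\lambda(u^{-1}) = 1$. We set
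  \[ b = u^{-1} \cdot \br_\lambda, \qquad \text{so that } b(1) = 1. \]

  The parabolic $Q_H$ acts on this line by a character $\mu$, which gives an $H$-equivariant embedding $\beta : V^H_\mu \to V_\lambda$ with $\beta(f_\mu) = \br_\lambda$. The minimal lattice $V_{\mu, \cO}^{H, \min}$ is the smallest $H_{/\cO}$-stable lattice containing $f_\mu$, so $\beta$ maps it into $V_{\lambda, \cO}$.

 \subsection{Contraction to the highest-weight vector}

  Let $\sigma = p^{\langle \eta, \lambda\rangle} \tau^{-1}$, acting on $V_\lambda$. Since $\lambda(\tau) = p^{\langle \eta, \lambda\rangle}$, we have $(\sigma v)(g) = v(\tau g \tau^{-1})$.

  \begin{lemma}\label{lem:contract}
   The operator $\sigma$ preserves $V_{\lambda, \cO}$, and $\sigma^s b \to f_\lambda$ as $s \to \infty$.
  \end{lemma}

  \begin{proof}
   For $v \in V_\lambda$ and $n \in N(\Qp)$ we have $(\sigma^s v)(n) = v(\tau^s n \tau^{-s}) \to v(1)$. Elements of the finite-dimensional space $V_\lambda$ are determined by their values on $N(\Qp)$, so $\sigma^s v \to v(1) f_\lambda$. The lattice $V_{\lambda, \cO}$ is graded by $\eta$, and $\sigma$ acts on each graded piece by a power of $p$. As $\sigma^s$ converges, no exponent is negative.
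  \end{proof}

\section{Norm-compatible families as limits}

 \subsection{Subgroups}

  For $s \ge 0$ put $N_s = \tau^s N(\Zp) \tau^{-s}$ and $\oN_s = \tau^{-s} \oN(\Zp) \tau^s$; both are trivial modulo $p^s$. Let $L_s \subseteq L(\Zp)$ be the preimage of $L^0(\ZZ/p^s)$. For $s \ge 1$ the level groups of \cite[\S 4.4]{Loe} are
  \[ U_s = \oN_0 L_s N_s, \qquad V_s = \tau^{-s} U_s \tau^s = \oN_s L_s N_0. \]
  The $V_s$ decrease to $Q^0(\Zp)$. An element of the big cell is uniquely a product $\overline{n} \ell n$, and we call $n$ its \emph{$N$-coordinate}. Finally, put
  \[ P = Q_H^0(\Zp), \qquad P_s = P \cap u U_s u^{-1}. \]

  \begin{lemma}\label{lem:orbit}
   Let $s \ge 1$.
   \begin{enumerate}[(i)]
    \item An element $q \in P$ lies in $P_s$ if and only if $u^{-1} q u \in \oQ(\Zp) N_s$.
    \item Every $n \in N_s$ is the $N$-coordinate of an element of $u^{-1} P_s u$.
   \end{enumerate}
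  \end{lemma}

  \begin{proof}
   If $u^{-1} q u = \overline{n} \ell n$ with $n \in N_s$, then its reduction modulo $p^s$ lies in $\oQ$, so $\ell \in L_s$ by (B). This proves (i). Given $n \in N_s$, condition (A) provides $q \in P$ with $q^{-1} u = u n^{-1}$ in $\cF(\Zp)$. Then $u^{-1} q u \in \oQ(\Zp) n$, and $q \in P_s$ by (i).
  \end{proof}

 \subsection{The pushforward classes}

  Fix any class $z \in H^i_{\Iw}(P, \cO)$ for the group $H$, and put $z_s = \pr^*_{P_s} z$. Its moment of weight $\mu$ (see \S\ref{sect:mom}) is
  \[ z^{[\mu]} = [1, f_\mu]_*\, z \in H^i_{\Iw}(P, V^{H, \min}_{\mu, \cO}). \]
  In \cite[Definition 4.3.4]{LRZ} this is pulled back to $P_s$, and then pushed forward in turn to the levels $u U_s u^{-1}$, $U_s$ and $V_s$ of $G$. In our notation the result is
  \[ \xi_s^{[\lambda]} = [\tau^s, \sigma^s]_*\, [u, u^{-1}]_*\, [1, \beta]_* \pr_{P_s}^* z^{[\mu]} \in H^{i+c}(V_s, V_{\lambda, \cO}). \]

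  \begin{definition}
   For $s \ge r \ge 1$, let $\xi_{s,r}^{[\lambda]} \in H^{i+c}(V_r, V_{\lambda, \cO})$ be the trace of $\xi_s^{[\lambda]}$.
  \end{definition}

  By \eqref{eq:basechange} with $C = D = P$, the map $[1, f_\mu]_*$ commutes with pullback. So \eqref{eq:compose} gives
  \begin{equation}\label{eq:xi}
   \xi_{s,r}^{[\lambda]} = [u\tau^s, \sigma^s b]_*\, z_s, \qquad \text{and in particular} \qquad \xi_{s,r}^{[0]} = [u\tau^s, 1]_*\, z_s.
  \end{equation}

 \subsection{The Hecke operator as a shift}

  Fix $r \ge 1$, and let $V' = V_r \cap \tau V_r \tau^{-1} = \oN_r L_r N_1$. The normalised Hecke operator $p^{\langle \eta, \lambda \rangle}[V_r \tau^{-1} V_r]$ on $H^{i+c}(V_r, V_{\lambda, \cO})$ and the anti-ordinary idempotent are, by definition,
  \[ \cT = [\tau, \sigma]_* \circ \pr_{V'}^*, \qquad e = \lim_{k \to \infty} \cT^{k!}. \]
  (They are called $\cT'_\eta$ and $e'_{Q_G}$ in \cite{LRZ}.)

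  \begin{proposition}\label{prop:shift}
   For all $s \ge r$ we have $\cT \xi_{s,r}^{[\lambda]} = \xi_{s+1,r}^{[\lambda]}$.
  \end{proposition}

  \begin{proof}
   Put $g = u\tau^s$, so that $g^{-1} P_s g \subseteq V_s \subseteq V_r$. The map $n \mapsto \tau^{-s} n \tau^s$ takes $N_s$ onto $N_0$ and $N_{s+1}$ onto $N_1$. By Lemma \ref{lem:orbit}(ii), every element of $V_r$ therefore has the same $N$-coordinate as some element of $g^{-1} P_s g$. By Lemma \ref{lem:orbit}(i), for $q \in P_s$ the $N$-coordinate of $g^{-1} q g$ lies in $N_1$ exactly when $q \in P_{s+1}$. Hence
   \[ V_r = V' \cdot g^{-1} P_s g, \qquad P_s \cap g V' g^{-1} = P_{s+1}. \]
   Applying \eqref{eq:basechange} and then \eqref{eq:compose} to \eqref{eq:xi}, we obtain
   \[
    \cT \xi_{s,r}^{[\lambda]} = [\tau, \sigma]_*\, [u\tau^s, \sigma^s b]_*\, z_{s+1} = [u\tau^{s+1}, \sigma^{s+1} b]_*\, z_{s+1} = \xi_{s+1,r}^{[\lambda]}. \qedhere
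   \]
  \end{proof}

  \begin{corollary}\label{cor:limit}
   Put $\xi^{[\lambda]}_{\infty, r} = \cT^{-r} e\, \xi_r^{[\lambda]}$. Then, in the $p$-adic topology,
   \[ \xi^{[\lambda]}_{\infty, r} = \lim_{k \to \infty} \xi^{[\lambda]}_{k!,\, r}. \]
   In particular, the classes $\xi^{[\lambda]}_{\infty, r}$ are compatible under traces as $r$ varies.
  \end{corollary}

  \begin{proof}
   By the proposition, $\xi^{[\lambda]}_{k!,\, r} = \cT^{k! - r} \xi_r^{[\lambda]}$. The operators $\cT^{k!-r}$ tend to $\cT^{-r}$ on the image of $e$, and to $0$ on its kernel. This gives the limit. For the last assertion, the trace sends $\xi^{[\lambda]}_{k!,\, r+1}$ to $\xi^{[\lambda]}_{k!,\, r}$ and is continuous.
  \end{proof}

  We have thus recovered the anti-ordinary Iwasawa cohomology classes of \cite{Loe, LRZ}, namely
  \[ \xi_\infty^{[\lambda]} = \big(\xi^{[\lambda]}_{\infty, r}\big)_{r \ge 1} \in H^{i+c}_{\Iw}(Q^0(\Zp), V_{\lambda, \cO}). \]

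\section{Moment maps}

 \subsection{Definitions}\label{sect:mom}

  Since $Q^0$ fixes $f_\lambda$, \S\ref{sect:Iw} gives a map
  \[ \mom^\lambda = [1, f_\lambda]_* : H^*_{\Iw}(Q^0(\Zp), \cO) \longrightarrow H^*_{\Iw}(Q^0(\Zp), V_{\lambda, \cO}), \]
  and likewise for $H$. Write $\mom^\lambda_{V_r}$ for its component at level $V_r$. Explicitly, $V_m$ fixes $f_\lambda$ modulo $p^m$, and for a trace-compatible sequence $x = (x_m)$ with $x_m \in H^*(V_m, \cO)$ we have
  \begin{equation}\label{eq:mom}
   \mom^\lambda_{V_r}(x) = [1, f_\lambda]_*\, x_m \quad \text{in } H^*(V_r, V_{\lambda, \cO}/p^m), \qquad \text{for all } m \ge r.
  \end{equation}
  The right-hand side is the trace of $x_m \cup (f_\lambda \bmod p^m)$, so this is the moment map of \cite[Definition 5.1.1]{LRZ}.

 \subsection{Twist-compatibility}

  \begin{theorem}[Loeffler--Rockwood--Zerbes]\label{mainthm}
   For every $Q_H^0$-admissible weight $\lambda$ we have $\mom^\lambda(\xi_\infty^{[0]}) = \xi_\infty^{[\lambda]}$. That is, for every $r \ge 1$,
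   \[ \mom^\lambda_{V_r}\big(\xi_\infty^{[0]}\big) = \cT^{-r} e\, \xi_r^{[\lambda]} \quad \text{in } H^{i+c}(V_r, V_{\lambda, \cO}). \]
  \end{theorem}

  \begin{proof}
   It suffices to prove the equality in $H^{i+c}(V_r, V_{\lambda, \cO}/p^m)$ for each $m \ge r$. By Corollary \ref{cor:limit} and Lemma \ref{lem:contract}, we may take $s = k!$ so large that
   \[ \xi^{[0]}_{s, m} \equiv \xi^{[0]}_{\infty, m}, \qquad \sigma^s b \equiv f_\lambda, \qquad \xi^{[\lambda]}_{s, r} \equiv \xi^{[\lambda]}_{\infty, r} \pmod{p^m}. \]
   Then \eqref{eq:mom}, \eqref{eq:xi} and \eqref{eq:compose} give, with coefficients in $V_{\lambda, \cO}/p^m$,
   \[
    \mom^\lambda_{V_r}\big(\xi_\infty^{[0]}\big)
    = [1, f_\lambda]_*\, [u\tau^s, 1]_*\, z_s
    = [u\tau^s, f_\lambda]_*\, z_s
    = [u\tau^s, \sigma^s b]_*\, z_s
    = \xi^{[\lambda]}_{\infty, r}. \qedhere
   \]
  \end{proof}

  As $z$ was arbitrary, this also proves the commutativity of the square in \cite[Theorem 5.2.1]{LRZ}.

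  \begin{remark}\label{rmk:compare}
   The proof in \cite{LRZ} combines four statements:
   \begin{enumerate}[(a)]
    \item the norm relation in each weight, quoted from \cite[Proposition 4.5.2]{Loe};
    \item the compatibility of $\cT$, and hence $e$, with the traces in the tower;
    \item the compatibility of $\cT$ and $e$ with the moment maps;
    \item a congruence between $\xi_r^{[\lambda]}$ and $\xi_r^{[0]} \cup f_\lambda$, whose modulus $p^r$ matches the level.
   \end{enumerate}
   Proposition \ref{prop:shift} takes the place of (a). Its proof is Loeffler's coset argument \cite[Lemma 4.4.1]{Loe}, carried out at a fixed target level. The limit formula makes (b) and (c) unnecessary. It also separates the index $s$ from the precision $m$, so that (d) is replaced by the bare convergence in Lemma \ref{lem:contract}, a weak form of \cite[Corollary 3.3.2]{LRZ}. The control theorem of \cite[\S 2]{LRZ} is a separate result, which we neither use nor reprove.
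  \end{remark}

  \begin{remark}\label{rmk:earlier}
   The contribution of this note is the use of Corollary \ref{cor:limit} to compare weights. The other ingredients have a history.
   \begin{itemize}
    \item Special cases of the theorem which precede \cite{LRZ} include \cite[Theorem 6.3.4]{KLZ} and \cite[Theorem 9.6.4]{LSZ}. The Heegner case is treated by Disegni \cite{Dis}, who also works with limits of Hecke translates on the ordinary part.
    \item The formula $e = \lim \cT^{k!}$ is Hida's \cite{Hida}. Viewing moment maps as maps of coefficients follows Kings \cite{Kings}, after Soul\'e; see also \cite{Kre}.
    \item The description of $\sigma$ as conjugation on Borel--Weil polynomials appears in the finite-slope constructions of Rockwood \cite{Roc} and Dimitrakopoulou--Rockwood \cite{DR}. Those works use analytic coefficient modules or higher congruences. Our limit sees only the slope-zero part, and does not replace their arguments.
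   \end{itemize}
  \end{remark}

\end{document}
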